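\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\duality}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform (anti-)maximum principles]{Uniform (anti-)maximum principles
via a single rank-$1$ perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abstract uniform maximum and anti-maximum
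principle of Arora and Gl\"uck. Their hypothesis says that a rescaled
resolvent becomes positive when a multiple of an eigenprojection is added to
it. We observe that the same perturbation also moves the eigenvalue out of the
way. The theorem then follows from the Fredholm alternative and the iteration
of one inequality. There is no need to determine the order or the residue of a
pole, to expand the resolvent, or to bound its powers from below.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The sign of the resolvent near an eigenvalue}

Let $A$ be an operator on a function space with a real eigenvalue $\lambda_0$,
and consider the equation
\[
  (\mu-A)g=f
\]
for $f\ge 0$. One speaks of a \emph{maximum principle} if $g\ge0$ for $\mu$
slightly larger than $\lambda_0$, and of an \emph{anti-maximum principle} if
$g\le 0$ for $\mu$ slightly smaller than $\lambda_0$. Either principle is
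\emph{uniform} if one interval of parameters $\mu$ works for all $f$. Arora and
Gl\"uck \cite[Theorem~1.2]{AG22} showed that, for a large class of operators on
Banach lattices, each of the uniform principles follows from a one-sided
estimate for the resolvent at a single point. The purpose of this note is to
give a simpler proof of their theorem.

\subsection*{Notation}

Let $E$ be a complex Banach lattice with positive cone $E_+$ and dual $E'$. An
operator on $E$ is \emph{real} if its graph is invariant under complex
conjugation. For real vectors, functionals or bounded operators, both
$x\succeq y$ and $y\preceq x$ mean that $x\ge cy$ for some $c>0$. Given
$u\in E_+$ and $\varphi\in E'$, we write $u\otimes\varphi$ for the operator
$f\mapsto\duality{\varphi}{f}u$. The \emph{principal ideal}
$E_u=\{f\in E:\modulus{f}\preceq u\}$ carries the norm
$\norm{f}_u=\inf\{c>0:\modulus{f}\le cu\}$. The spectrum, resolvent set and
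resolvent of $A$ are denoted by $\sigma(A)$, $\rho(A)$ and
$\Res(\mu,A)=(\mu-A)^{-1}$.

\subsection*{Assumptions}

Our hypotheses are those of \cite[Setting~1.1]{AG22}.

\begin{setting}\label{sett}
The operator $A$ on the complex Banach lattice $E$ is closed, densely defined
and real. A vector $u\in E_+$ and a strictly positive functional
$\varphi\in E'$ are given, and the following conditions hold.
\begin{enumerate}[\upshape (a)]
\item \emph{Domination:} there are integers $m_1,m_2\ge0$ with
\[
  \dom(A^{m_1})\subseteq E_u
  \qquad\text{and}\qquad
  \dom((A')^{m_2})\subseteq (E')_\varphi .
\]
\item \emph{Spectral condition:} $\lambda_0\in\bbR$, the space
$\ker(\lambda_0-A)$ is spanned by a non-zero vector $v\succeq u$, and
$\ker(\lambda_0-A')$ contains a functional $\psi\succeq\varphi$.
\end{enumerate}
\end{setting}

\subsection*{Main result}

We prove the following theorem in Sections~\ref{sec:estimates}
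to~\ref{sec:proof}.

\begin{theorem}[Arora and Gl\"uck]\label{thm:main}
In Setting~\ref{sett}, suppose that $\rho(A)\neq\emptyset$. Then $\sigma(A)$
consists of isolated points, and the following holds.
\begin{enumerate}[\upshape (a)]
\item \emph{Uniform maximum principle.} Let
$\Res(\mu_0,A)\succeq-u\otimes\varphi$ for some $\mu_0\in\rho(A)$ with
$\mu_0>\lambda_0$. Then
\[
  \Res(\mu,A)\succeq u\otimes\varphi
\]
whenever $\mu>\lambda_0$ is sufficiently close to $\lambda_0$.
\item \emph{Uniform anti-maximum principle.} Let
$\Res(\mu_0,A)\preceq u\otimes\varphi$ for some $\mu_0\in\rho(A)$ with
$\mu_0<\lambda_0$. Then
\[
  \Res(\mu,A)\preceq -u\otimes\varphi
\]
whenever $\mu<\lambda_0$ is sufficiently close to $\lambda_0$.
\end{enumerate}
\end{theorem}

The condition $\rho(A)\ne\emptyset$ is automatic in (a) and (b). For the
assertion about $\sigma(A)$ it is tacit in \cite{AG22}, where the argument
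starts from a real point of $\rho(A)$. For us a complex point is enough, and
Example~\ref{ex:empty} shows that the assertion is false without one.

\subsection*{The idea of the proof}

An affine change of $A$ reduces both (a) and (b) to part (a) with $\lambda_0=0$
and $\mu_0=1$. Scale $\psi$ so that $P=v\otimes\psi$ is a projection. By
hypothesis,
\[
  S=\Res(1,A)+cP
\]
is positive for some $c>0$. Adding $cP$ has a second effect: it moves the
eigenvalue $1$ of $\Res(1,A)$ to $1+c$. By the Fredholm alternative,
$Y=(I-tS)^{-1}S$ therefore stays bounded as $t\to1$. Positivity of $S$ gives
\[
  Y\ge tSY\ge (tS)^2Y\ge\cdots,
\]
and after finitely many steps the domination condition provides a lower bound
$-CP$. Finally, $\Res(\mu,A)$ agrees with $Y$ on $\ker\psi$ when $t=1-\mu$, and
a comparison on $v$ yields $\Res(\mu,A)\ge(1/\mu-C)P$.

This argument replaces four parts of the original proof:
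\begin{enumerate}[(1)]
\item the proof that $\lambda_0$ is a first order pole with residue $P$
\cite[Proposition~3.1(b),(c)]{AG22}, which relies on
\cite[Proposition~3.1]{DGK16};
\item the one-sided bounds for the powers of the resolvent
\cite[Proposition~4.4]{AG22};
\item the finite expansion of the resolvent \cite[Lemma~4.2]{AG22}, which is
estimated there term by term;
\item the convergence of the remainder as an operator from an $L^1$-type
completion of $E$ into $E_u$ \cite[Proposition~2.2 and Section~5]{AG22}.
\end{enumerate}
The two proofs share a closed graph estimate and a compactness property. We
prove both in full. For compactness, dominated convergence takes the place of
the passage to the bidual and of the theorem on products of compactly dominated
operators in \cite[Corollary~2.7]{AG22}.

\subsection*{Related literature}

The anti-maximum principle, and the method of splitting off the component along
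the eigenfunction, go back to Cl\'ement and Peletier \cite{CP79}. Predecessors
of Theorem~\ref{thm:main} include the abstract results of Tak\'a\v{c}
\cite[Section~5]{T96} and the results on higher order elliptic operators of
Grunau and Sweers \cite{GS01} and of Schnieders and Sweers \cite{SS20}.

The only earlier proof of the full theorem that we know of is the one in
\cite{AG22}. A local version for $m_1=m_2=1$ is due to Arora
\cite[Section~4]{A22}. The criterion in the lecture notes of Arora, Gl\"uck and
Mui \cite[Theorem~8.3.2]{AGM26} assumes a two-sided bound
$\pm\Res(\lambda_1,A)\preceq u\otimes\varphi$. Such a bound fails for the
Dirichlet Laplacian on an interval (see \cite[Proposition~4.1 and the proof of
Proposition~6.1(a)]{AG22}), whereas Theorem~\ref{thm:main}(a) applies to this
operator. Non-uniform principles are characterized in \cite{AG23}, again by
means of finite expansions of the resolvent.

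Several of our ingredients are known. Lemma~\ref{lem:estimate} and its proof
come from Daners and Gl\"uck \cite[Proposition~2.1 and the proof of
Theorem~3.1]{DG18}. Lemma~\ref{lem:compact} is \cite[Corollary~2.3]{DG18}, where
it is derived from the Dunford--Pettis property; we use instead the classical
argument for integral operators with bounded kernels. Shifting one eigenvalue
by a rank-$1$ perturbation is a standard device in matrix theory \cite{B52}.
The positive operator $S$ itself occurs in the proof of
\cite[Proposition~4.4]{AG22}, where its powers are expanded by the binomial
formula. Our contribution is to invert $I-S$ and to carry out the whole
argument with the resolvent of $S$.

\subsection*{Standard tools}

Besides basic functional analysis and measure theory, we use only the following
textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:lattice}
For $0\ne v\in E_+$, the ideal $E_v$ is a Banach lattice that embeds
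continuously into $E$. It is isometrically lattice isomorphic to $C(\Omega)$
for a compact Hausdorff space $\Omega$, with $v$ corresponding to $\one$
(Kakutani's theorem). The dual $E'$ is a complex Banach lattice, and
$\modulus{\duality{x'}{f}}\le\duality{\modulus{x'}}{\modulus{f}}$ for
$x'\in E'$ and $f\in E$. See \cite[Sections~II.7 and~II.11]{S74}.
\item\label{F:riesz}
If some power of a bounded operator is compact, then each non-zero spectral
value of the operator is an eigenvalue and is isolated in the spectrum
\cite[Section~VII.4]{DS58}.
\item\label{F:mapping}
For $\zeta\in\rho(A)$, the map $\lambda\mapsto(\zeta-\lambda)^{-1}$ takes
$\sigma(A)$ onto $\sigma(\Res(\zeta,A))\setminus\{0\}$
\cite[Theorem~IV.1.13]{EN00}.
\end{enumerate}

\section{Estimates for smoothing operators}\label{sec:estimates}

We first turn the domination condition into inequalities. Assume
Setting~\ref{sett} from now on. Since $v$ is positive and non-zero and $\psi$
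is strictly positive, we may scale $\psi$ so that $\duality{\psi}{v}=1$. Then
\[
  P:=v\otimes\psi
\]
is a positive projection with kernel $\ker\psi$, and
$P\succeq u\otimes\varphi$.

Call a bounded operator $L$ on $E$ \emph{smoothing} if $LE\subseteq E_v$ and
$L'E'\subseteq(E')_\psi$. The smoothing operators form a vector space that
contains $P$. Fix $n:=\max\{m_1,m_2,1\}$. For each $\zeta\in\rho(A)$ the
operator $\Res(\zeta,A)^n$ is smoothing: its range is
$\dom(A^n)\subseteq E_u\subseteq E_v$, and the range of its dual
$\Res(\zeta,A')^n$ is $\dom((A')^n)\subseteq(E')_\varphi\subseteq(E')_\psi$.

\begin{lemma}\label{lem:estimate}
For every smoothing operator $L$ there is a constant $K>0$ such that
\begin{equation}\label{eq:two}
  \modulus{Lf}\le K\norm{f}\,v
  \qquad\text{and}\qquad
  \norm{Lf}\le K\duality{\psi}{\modulus{f}}
\end{equation}
for all $f\in E$. In particular, every bounded operator $Y$ on $E$ satisfies
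\begin{equation}\label{eq:sandwich}
  \modulus{LYLf}\le K^2\norm{Y}\duality{\psi}{\modulus{f}}\,v .
\end{equation}
\end{lemma}

\begin{proof}
The maps $L:E\to E_v$ and $L':E'\to(E')_\psi$ are bounded by the closed graph
theorem. Let $K$ bound both norms. This gives the first inequality in
\eqref{eq:two}. The second holds because
\[
  \modulus{\duality{x'}{Lf}}
  \le\duality{\modulus{L'x'}}{\modulus{f}}
  \le K\duality{\psi}{\modulus{f}}
\]
for all $x'$ in the unit ball of $E'$. Applying the first inequality to $YLf$
and then the second to $f$ gives \eqref{eq:sandwich}.
\end{proof}

\section{Compactness and the spectrum}\label{sec:compact}

The next lemma makes the Fredholm alternative available for every operator that
has a smoothing power.

\begin{lemma}\label{lem:compact}
If $L$ is smoothing, then $L^4$ is compact.
\end{lemma}

\begin{proof}
Identify $E_v$ with $C(\Omega)$ as in \ref{F:lattice}. On this space, $\psi$ is
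integration against a probability measure $\nu$. Let $(f_j)$ be a bounded
sequence in $E$. By \eqref{eq:two}, the sequence $(Lf_j)$ is bounded in
$C(\Omega)$, so after passing to a subsequence it converges weakly in
$L^2(\nu)$. For $\omega\in\Omega$ and $g\in C(\Omega)$, estimate
\eqref{eq:sandwich} with $Y=I$ gives
\[
  \modulus{(L^2g)(\omega)}\le K^2\norm{g}_{L^1(\nu)}\le K^2\norm{g}_{L^2(\nu)} .
\]
Thus $g\mapsto(L^2g)(\omega)$ extends to a functional of norm at most $K^2$ on
$L^2(\nu)$. Hence the functions $L^3f_j$ are uniformly bounded and converge
pointwise. By dominated convergence they form a Cauchy sequence in $L^1(\nu)$.
The second inequality in \eqref{eq:two} now shows that $(L^4f_j)$ is a Cauchy
sequence in $E$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
Let $\zeta\in\rho(A)$. The operator $\Res(\zeta,A)^{4n}$ is compact by
Lemma~\ref{lem:compact}. So every point of $\sigma(A)$ is isolated, by
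\ref{F:riesz} and \ref{F:mapping}.
\end{proof}

\section{Eventual positivity and negativity of the resolvent}\label{sec:proof}

We now prove the two principles simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\upshape(a)} and {\upshape(b)}]
Put $\delta:=\mu_0-\lambda_0$, which is positive in (a) and negative in (b).
The operator $B:=(A-\lambda_0)/\delta$ satisfies Setting~\ref{sett} with the
eigenvalue $0$ and the same $u,\varphi,v,\psi,m_1,m_2$, and
\[
  \Res(s,B)=\delta\,\Res(\lambda_0+s\delta,A).
\]
Since $P\succeq u\otimes\varphi$, either hypothesis implies
$\Res(1,B)\succeq-P$, and the corresponding conclusion follows if
$\Res(s,B)\succeq P$ for all small $s>0$.

Renaming $B$ as $A$, we may thus assume that $\lambda_0=0$ and that
$T:=\Res(1,A)$ satisfies
\[
  S:=T+cP\ge0
\]
for some $c>0$. All small $\mu>0$ lie in $\rho(A)$, because $0$ is isolated in
$\sigma(A)$. It suffices to find a constant $C$ such that
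\begin{equation}\label{eq:goal}
  \Res(\mu,A)\ge\Big(\frac1\mu-C\Big)P
  \qquad\text{for all small }\mu>0 .
\end{equation}
From $Av=0$ and $A'\psi=0$ we get, for $\mu\in\rho(A)$ and $f\in E$,
\begin{equation}\label{eq:eigen}
  \Res(\mu,A)v=\frac1\mu\,v
  \qquad\text{and}\qquad
  \duality{\psi}{\Res(\mu,A)f}=\frac1\mu\duality{\psi}{f}.
\end{equation}

\emph{Step 1: $I-S$ is invertible.}
By \eqref{eq:eigen} we have $TP=PT=P$, so $S^n-T^n$ is a multiple of $P$.
Hence $S^n$ is smoothing. By Lemma~\ref{lem:compact} and \ref{F:riesz}, we only
need to check that $I-S$ is injective. Let $Sf=f$. Applying $\psi$ gives
$(1+c)\duality{\psi}{f}=\duality{\psi}{f}$, so $Pf=0$. Therefore $Tf=f$, that
is, $f\in\ker A=\bbC v$. It follows that $f=Pf=0$.

\emph{Step 2: a uniform lower bound.}
Write $t:=1-\mu$. By Step~1 and the continuity of inversion, there is a
constant $M$ such that, for all small $\mu>0$, the real operator
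\[
  Y:=(I-tS)^{-1}S
\]
exists and satisfies $\norm{Y}\le M$. We also take $\mu$ so small that
$t(1+c)>1$; in particular $0<t<1$. As $S\ge0$, we have $Y=S+tSY\ge tSY$.
Multiplying this inequality repeatedly by the positive operator $tS$, we obtain
\begin{equation}\label{eq:chain}
  Y\ge tSY\ge\dots\ge(tS)^{2n}Y=t^{2n}S^nYS^n\ge-K^2M\,P .
\end{equation}
The last inequality is \eqref{eq:sandwich} for $L=S^n$ and $f\ge0$, so $K$ does
not depend on $\mu$.

\emph{Step 3: comparison with the resolvent of $A$.}
Let $f\in\ker\psi$. Then $g:=\Res(\mu,A)f$ is in $\ker\psi$ as well, by
\eqref{eq:eigen}. Since $S$ and $T$ agree on $\ker\psi$, the resolvent identity
gives
\[
  g=Tf+tTg=Sf+tSg ,
\]
so $g=Yf$. Thus $\Res(\mu,A)-Y$ vanishes on $\ker\psi$. Evaluating this
operator at $v$, and using $Sv=(1+c)v$, we find
\[
  \Res(\mu,A)-Y=\Big(\frac1\mu+\frac{1+c}{t(1+c)-1}\Big)P\ge\frac1\mu\,P .
\]
Adding \eqref{eq:chain} proves \eqref{eq:goal} with $C=K^2M$.
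\end{proof}

\section{An example}\label{sec:example}

The proof is complete. It remains to justify our remark that the first
assertion of Theorem~\ref{thm:main} needs the condition $\rho(A)\ne\emptyset$.

\begin{example}\label{ex:empty}
Let $\Delta_N$ be the Neumann Laplacian on $E=L^2(0,1)$, and let $A$ be its
restriction to
\[
  \dom(A)=\{f\in H^2(0,1): f'(0)=f'(1)=0,\ f(0)=f(1)\}.
\]
This operator is closed and real, and its domain contains all test functions.
Hence it is densely defined and $\dom(A')\subseteq H^2(0,1)$. Since
$H^2(0,1)\subseteq L^\infty(0,1)$, the domination condition holds with
$u=\varphi=\one$ and $m_1=m_2=1$. Moreover, $\ker A=\bbC\one$ and
$\int_0^1Af\,\mathrm{d}x=0$ for all $f\in\dom(A)$. So the spectral condition
holds with $\lambda_0=0$ and $v=\psi=\one$.

The function $x\mapsto\cos(\pi x)$ lies in $\dom(\Delta_N)$ but not in
$\dom(A)$. For $\mu\in\rho(\Delta_N)$, the operator $\mu-A$ is thus a proper
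restriction of a bijection, and so it is not surjective. As $\rho(\Delta_N)$ is
dense in $\bbC$ and $\sigma(A)$ is closed, we conclude that $\sigma(A)=\bbC$.
\end{example}

\end{document}
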